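\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\LimitN}{\overset{N\to\infty}{\longrightarrow}}
\newcommand{\LimitD}{\overset{d}{\longrightarrow}}

\begin{document}
\title{Tail Bounds and Asymptotics for the Delay in Arbitrary Fork-Join Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the steady-state delay $T$ in fork-join networks of arbitrary size and topology. For Poisson arrivals with rate $\lambda$ and exponential servers with arbitrary rates, with or without finite buffers, we prove that $\log\E e^{sT}\leq\int_\lambda^{\lambda+s}d(l)\,dl$, where $d(l)$ is the mean delay at arrival rate $l$. The mean delay curve therefore controls the whole tail. Equality holds for queues in series. In large networks, under a mild regularity condition on the mean, the delay is asymptotically normal with variance $d'(\lambda)$, and the bound has the exact exponent for moderate deviations. For Brownian networks with identical servers, our results involve the topology only through one number $n$, a normalized mean backlog. If arrivals and services have the same variance, the backlog is dominated in convex order by the Gamma law with the same mean. For any ratio of the variances, we give an explicit formula for the tail probability. Its relative error vanishes, uniformly over all networks, up to $o(n^{1/6})$ standard deviations, and this range is optimal. The proofs rest on a version of Burke's theorem that holds, as an inequality, in every such network.
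\end{abstract}
Keywords: fork-join networks; Brownian queues; tail asymptotics; Burke's theorem; convex order

\section{Introduction}
In a fork-join network, every job consists of tasks that are processed at different stations, and a task can start only when the tasks on which it depends are finished. Multi-tier supply chains, assembly lines with finite buffers, and data-processing pipelines all have this form. Service guarantees in such systems concern the probability that a job takes unusually long. This probability is hard to find. The tasks of a job share both the arrival stream and the upstream stations, and the steady state has no product form.

Schol, Vlasiou, and Zwart \cite{SVZ22} solved a large part of this problem for a single tier of $N$ Brownian queues. With independent standard Brownian motions $W_A,W_1,\ldots,W_N$, the backlog is $\bar Q_N=\max_{i\leq N}\sup_{t\geq0}(\sigma W_i(t)+\sigma_AW_A(t)-\beta t)$. They showed that
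\begin{align}\label{eq: source}
\frac{1}{\log N}\log\PP\left(\bar Q_N>\Big(\frac{\sigma^2}{2\beta}+a\Big)\log N\right)\LimitN-\frac{\big(\sqrt{\sigma^2+2a\beta}-\sigma\big)^2}{\sigma_A^2}
\end{align}
for $a$ between $0$ and an explicit constant $a^\star$. In this range, a long delay is caused by the arrivals. Beyond $a^\star$, one of the servers contributes as well. They also found the prefactor, exactly for $a\geq a^\star$ and up to constants for $a<a^\star$. Gaussian limits for the same topology appear in \cite{Meijer} and, for general light-tailed service times, in \cite{SVZ23}. All these proofs use that the queues are independent given the arrivals, which fails once two routes share a server.

Here we remove the restriction on the topology. Our main finding is that in every exponential or Brownian network covered by our assumptions, the tail of the delay can be read off from its mean. Theorems \ref{thm: bound} and \ref{thm: gamma} give explicit bounds that contain no unspecified constants and are attained by queues in series. Theorems \ref{thm: moderate} and \ref{thm: sharp} give matching asymptotics for large networks. In particular, the Gaussian limit and the onset of the arrival-driven regime in \eqref{eq: source} turn out to be universal.

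There is a large literature on the delay in fork-join systems. Exact solutions exist for two parallel servers \cite{FH,NT}. For larger systems, stochastic ordering gives bounds \cite{BMS,BMT}, and for a fixed network the exponential decay rate of the tail is known \cite{Lelarge}. Nonasymptotic tail bounds, based on martingales and union bounds, are derived in \cite{FJ,RPC}. These results do not identify the size of the fluctuations in a large network. We are not aware of an earlier published limit law, or of a tail estimate with vanishing relative error, that is valid for general topologies.

Our methods are related to the literature on last-passage percolation, in which queues in series form the planar, exactly solvable case. There, Burke's theorem \cite{Burke,Reich} leads to identities for the variance \cite{BCS,CG} and for the moment generating function \cite{EJS,Rains}, and these identities lead to cube-root fluctuations. We show that identities of this type survive in every network as inequalities. The step from a variance formula to the cube root in Lemma \ref{lem: local} is modeled on \cite{BCS,CG}. The cancellation in Lemma \ref{lem: burke} was suggested by the antisymmetry argument with which Gu and Quastel \cite{GQ} prove that the KPZ equation preserves Brownian motion; see also \cite{GQX} for planar Brownian last-passage percolation.

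The remainder has four sections. Section \ref{sec: main} describes the models, states the results, and discusses their scope. Section \ref{sec: bounds} contains the inequality version of Burke's theorem and the proofs of Theorems \ref{thm: bound} and \ref{thm: gamma}. Section \ref{sec: lemmas} collects auxiliary estimates, which are used in Section \ref{sec: sharper} to prove Theorems \ref{thm: moderate} and \ref{thm: sharp}.

\section{Main results}\label{sec: main}
We begin with \emph{exponential networks}. Let $V$ be a finite set of servers, and let $o$ be an extra node that represents the arrivals. In the state $x$, the coordinate $x_o$ counts the jobs that have arrived, and $x_w$ counts the jobs completed by server $w$. The network is specified by a set $\mathcal A$ of arcs $(v,w)$, with $v\in V\cup\{o\}$ and $w\in V\setminus\{v\}$, and by integers $b_{vw}\geq0$. The arc $(v,w)$ imposes the constraint
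\[
x_w\leq x_v+b_{vw}.
\]
We assume that the arcs with $b_{vw}=0$ form an acyclic graph in which every server can be reached from $o$. These arcs are precedence constraints. The other arcs, if any, model finite buffers, kanban cards, and window controls; see \cite{BCOQ}.

Server $w$ is \emph{enabled} if $x_w<x_v+b_{vw}$ for all arcs that enter $w$. While enabled, it completes jobs at exponential rate $\mu_w>0$. Jobs arrive according to a Poisson process with rate $\lambda$, and a job leaves when all servers have completed it. Let $\lambda^\star$ be the throughput under an infinite supply of jobs. If all $b_{vw}$ are zero, then $\lambda^\star=\min_w\mu_w$. For $\lambda<\lambda^\star$, let $T$ be the steady-state time between the arrival and the departure of a job, and write
\[
d(\lambda)=\E_\lambda T.
\]

\begin{theorem}\label{thm: bound}
For every exponential network and all $\lambda,\lambda'\in(0,\lambda^\star)$,
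\begin{align}\label{eq: mgf}
\log\E_\lambda e^{(\lambda'-\lambda)T}\leq\int_\lambda^{\lambda'}d(l)\,dl.
\end{align}
Moreover, $\Var_\lambda T\leq d'(\lambda)$, and for $\lambda'\geq\lambda$ and all $t$,
\begin{align}\label{eq: area}
\PP_\lambda(T>t)\leq\exp\left(-\int_\lambda^{\lambda'}\big(t-d(l)\big)\,dl\right).
\end{align}
\end{theorem}

For $t>d(\lambda)$, the best choice in \eqref{eq: area} solves $d(\lambda')=t$. The exponent is then the area, to the right of $\lambda$, between the level $t$ and the mean delay curve. This curve can be estimated without observing rare events, and any upper bound on it may be substituted. For queues in series, $T$ is a sum of independent exponential variables with rates $\mu_w-\lambda$, and \eqref{eq: mgf} is an equality. For two parallel servers with rate 1, we have $d(l)=(12-l)/(8(1-l))$ by \cite{NT}, so that $\E_\lambda e^{sT}\leq e^{s/8}\big((1-\lambda)/(1-\lambda-s)\big)^{11/8}$.

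Next, we define \emph{Brownian networks}. Take any directed acyclic graph on $V$, and independent standard Brownian motions $W_A$ and $(W_v,v\in V)$. Let
\begin{align}\label{eq: Z}
Z(t)=\max\sum_{j=1}^k\big(W_{v_j}(t_j)-W_{v_j}(t_{j-1})\big),
\end{align}
where the maximum is over all directed paths $v_k\to\cdots\to v_1$ and all $0=t_0\leq\cdots\leq t_k=t$. Time runs backward, as usual in steady-state formulas. For $\sigma,\beta>0$ and $\sigma_A\geq0$, the steady-state backlog is
\[
\bar Q=\sup_{t\geq0}\big(\sigma Z(t)+\sigma_AW_A(t)-\beta t\big).
\]
A graph with $N$ vertices and no arcs gives the variable $\bar Q_N$ of \cite{SVZ22}. We call
\[
n=\E\sup_{t\geq0}\big(Z(t)+W_A(t)-t\big)
\]
the \emph{effective length} of the network. Thus $n=\beta\E\bar Q/\sigma^2$ when $\sigma_A=\sigma$. For queues in series, $n=|V|$. For $N$ parallel queues, $n\sim\frac12\log N$, by \cite{Meijer} and Theorem \ref{thm: gamma} below. In general $n\geq1$, and $n\geq(\E\max_vW_v(1))^2/4$ because $Z(t)\geq\max_vW_v(t)$. So $n\to\infty$ whenever the number of servers tends to infinity.

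\begin{theorem}\label{thm: gamma}
Consider any Brownian network, and let $\Gamma_n$ be Gamma distributed with shape $n$ and scale 1.
\begin{enumerate}
\item If $\sigma_A=\sigma$, then $\E\phi(\beta\bar Q/\sigma^2)\leq\E\phi(\Gamma_n)$ for every convex $\phi:\mathbb R\to\mathbb R$.
\item If $\sigma_A\leq\sigma$ and $0\leq\theta<2\beta/(\sigma^2+\sigma_A^2)$, then
\begin{align}\label{eq: brownian mgf}
\E e^{\theta\bar Q}\leq\left(\frac{2\beta+\theta(\sigma^2-\sigma_A^2)}{2\beta-\theta(\sigma^2+\sigma_A^2)}\right)^{n}.
\end{align}
\end{enumerate}
\end{theorem}

For queues in series with $\sigma_A=\sigma$, the variable $\beta\bar Q/\sigma^2$ has the law of $\Gamma_n$. Hence, among all networks with the same mean backlog, the series arrangement is the most variable one.

The next two theorems concern large networks. The first shows that Theorem \ref{thm: bound} is asymptotically sharp far beyond queues in series.

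\begin{theorem}\label{thm: moderate}
Consider any sequence of exponential networks that are all stable on an open interval $I$ of positive arrival rates, with delays $T_N$ and mean delays $d_N$. Suppose that $c_N\to\infty$ and that $d_N(l)/c_N\to\bar d(l)<\infty$ for $l\in I$. Let $\lambda\in I$ be a point where $\bar d'(\lambda)$ exists and is positive. Then $d_N'(\lambda)\sim c_N\bar d'(\lambda)$ and
\[
\frac{T_N-d_N(\lambda)}{\sqrt{d_N'(\lambda)}}\LimitD\mathcal N(0,1).
\]
Moreover, if $x_N\to\infty$ and $x_N=o(\sqrt{c_N})$, then
\[
\log\PP_\lambda\Big(T_N>d_N(\lambda)+x_N\sqrt{d_N'(\lambda)}\Big)\sim-\frac{x_N^2}{2}.
\]
\end{theorem}

We will see that $l\,d_N(l)$ is convex. Therefore, if $d_N=O(c_N)$ on $I$, the limit $\bar d$ exists along a subsequence and is differentiable at all but countably many loads. For parallel servers, $c_N=\log N$, and the variance agrees with the one in \cite{SVZ23}.

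For Brownian networks, we obtain the tail probability itself, not only its logarithm. Write $\Phi$ for the standard normal distribution function and $\bar\Phi=1-\Phi$.

\begin{theorem}\label{thm: sharp}
Let $\sigma_A>0$. There is a constant $C$, depending only on $\sigma_A/\sigma$, such that for every Brownian network and every $u>0$,
\begin{align}\label{eq: sharp}
\left|\log\frac{\PP(\bar Q>u)}{\bar\Phi(\xi)}\right|\leq C\left(\frac{1+\xi^+}{n^{1/6}}+\frac{(\xi^+)^3}{n^{1/2}}\right),\qquad\text{where }\ \xi=\frac{2\big(\sqrt{\beta u}-\sigma\sqrt n\big)}{\sigma_A}.
\end{align}
\end{theorem}

Heuristically, a large network behaves as if $Z(t)$ were the deterministic curve $2\sqrt{nt}$. The arrivals must then supply $u+\beta t-2\sigma\sqrt{nt}$ at some time $t$. This is cheapest at $t=u/\beta$, where it takes $\xi$ standard deviations. Two ranges of $\xi$ deserve comment.

\paragraph{Case $\xi^+=o(n^{1/6})$.} Here $\PP(\bar Q>u)\sim\bar\Phi(\xi)$ as $n\to\infty$, uniformly over all topologies. This includes a central limit theorem with an error bound. The range cannot be enlarged. Indeed, take queues in series with $\sigma_A=\sigma$, and let $\xi$ be of order $n^{1/6}$. Cram\'er's expansion for $\Gamma_n$ shows that the ratio in \eqref{eq: sharp} is asymptotic to $\exp(\xi^3/(12\sqrt n))$.

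\paragraph{Case $\xi\gg n^{1/6}$.} As long as $\xi=o(\sqrt n)$, we still have $\log\PP(\bar Q>u)\sim-\xi^2/2$. At the level $u$ in \eqref{eq: source}, and with $n\sim\frac12\log N$, the quantity $-\xi^2/(2\log N)$ converges to the right-hand side of \eqref{eq: source}. So the exponent found in \cite{SVZ22} is valid for every large network, up to a factor $1+O(a)$ as $a\downarrow0$. When $\xi$ is of order $\sqrt n$, the exponent does depend on the topology, since it differs for series and parallel queues. For $\sigma_A\leq\sigma$, Theorem \ref{thm: gamma} gives a universal bound in that range.

\medskip
All four theorems come from one fact. For queues in series, Burke's theorem says that the present number of jobs is independent of the past departures. In a general network, we show that the two are positively correlated (Lemma \ref{lem: burke}). The proof slides an extra event through time and compares the two orders in which two simultaneous events can occur.

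We do not treat general service-time distributions, and in the Brownian model we need identical servers. Some restriction is necessary in Theorem \ref{thm: bound}: for the M/G/1 queue in light traffic, the inequality $\Var T\leq d'$ fails when the coefficient of variation of the service time exceeds 1.

\section{Proof of the tail bounds}\label{sec: bounds}
\subsection{The exponential case}
We construct the network from independent Poisson clocks on $\mathbb R$, with rate $\mu_w$ for $w\in V$ and rate $\mu_o=\lambda$ for $o$. Let $A(s,t]$ be the number of rings of $o$ in $(s,t]$. When clock $w$ rings, the state $x$ becomes $U_wx$, which equals $x+e_w$ if $w$ is enabled and $x$ otherwise. The node $o$ is always enabled. For $w\in V$,
\begin{align}\label{eq: update}
(U_wx)_w=\min\Big\{x_w+1,\ \min_{(v,w)\in\mathcal A}(x_v+b_{vw})\Big\}.
\end{align}
Hence every $U_w$ is nondecreasing, and it commutes with coordinatewise minima and with the addition of a constant to all coordinates. The number of jobs that have left is $\min_{w\in V}x_w$.

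Let $L(s,t)$ be the number of departures in $(s,t]$ when all servers start from $0$ at time $s$ and $x_o=\infty$. It does not depend on the arrivals. By monotonicity, $L(s,t)\geq L(s,r)+L(r,t)$ for $s\leq r\leq t$, and $\lambda^\star=\lim_{t\to\infty}\E L(0,t)/t$. The first lemma collects standard facts. We write $\nabla f(k)=f(k+1)-f(k)$.

\begin{lemma}\label{lem: basic}
Let $0<\lambda<\lambda^\star$. If the network is empty at time $-h$, then the number of jobs present at time $t$ is
\begin{align}\label{eq: loynes}
Q_h(t)=\max_{-h\leq s\leq t}\big(A(s,t]-L(s,t)\big).
\end{align}
As $h\to\infty$, this increases to a stationary process $Q(t)$. Let $Q=Q(0)$ and $\tau=\sup\{u\geq0:A(-u,0]-L(-u,0)=Q\}$. Then $Q$ and $\tau$ have exponentially bounded tails, and they do not decrease when arrivals are added. If $f$ is bounded or $f(k)=k$, then
\begin{align}\label{eq: russo}
\Cov\big(f(Q),A(-u,0]\big)=\lambda\E[(\tau\wedge u)\nabla f(Q)],\qquad\frac{d}{d\lambda}\E_\lambda f(Q)=\E_\lambda[\tau\nabla f(Q)],
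\end{align}
and the derivative is continuous in $\lambda$.
\end{lemma}
\begin{proof}
For each $s\geq-h$, consider the evolution in which all coordinates equal $A(-h,s]$ until time $s$, and $x_o=\infty$ afterwards. The minimum of these evolutions over $s$ starts at $0$, has $x_o(t)=A(-h,t]$, and obeys \eqref{eq: update}. It is therefore the true evolution, which gives \eqref{eq: loynes}.

Choose $\ell$ with $\E L(0,\ell)>\lambda\ell$. For $k\ell\leq u\leq(k+1)\ell$, superadditivity gives
\[
A(-u,0]-L(-u,0)\leq A(-(k+1)\ell,0]-\sum_{j=1}^kL(-j\ell,-(j-1)\ell).
\]
Up to one Poisson term, the right-hand side is a random walk with negative drift and exponential moments. This gives the tail bounds and shows that $A(-u,0]-L(-u,0)\to-\infty$. Adding arrivals adds a nondecreasing function of $u$, so it cannot lower the maximum or the largest maximizer.

An extra arrival at time $-u$ raises $Q$ by 1 if $u<\tau$, and leaves it unchanged if $u>\tau$. So \eqref{eq: russo} follows from the Mecke and Margulis--Russo formulas for Poisson processes \cite[Ch.\ 4 and 19]{LP}, applied to $Q_h(0)$, and dominated convergence. For continuity, couple all rates up to some $\lambda_1<\lambda^\star$ by thinning. The pairs $(Q,\tau)$ for two such rates agree unless their arrivals differ in $(-\tau_1,0]$, where $\tau_1$ belongs to the rate $\lambda_1$.
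\end{proof}

Write $m(\lambda)=\E_\lambda Q$. By Lemma \ref{lem: basic}, $m'(\lambda)=\E_\lambda\tau$ is nondecreasing, so $m$ is convex. The steady-state number of departures in $(-u,0]$ is
\begin{align}\label{eq: flow}
D(-u,0]=A(-u,0]+Q(-u)-Q(0),
\end{align}
which has mean $\lambda u$. The next lemma is the core of the paper.

\begin{lemma}[Burke inequality]\label{lem: burke}
Let $0<\lambda<\lambda^\star$. For every bounded nondecreasing $f$ and every $u>0$,
\[
\Cov\big(f(Q(0)),D(-u,0]\big)\geq0.
\]
\end{lemma}
\begin{proof}
Start the network empty at time $-h$, where $h>u$, and fix $s\in(-u,0)$. Let $F$ be the number of departures up to time $s$, and let $\Psi=f(Q_h(0))$. For a time $r\in(-h,s)$, a superscript $w$ denotes the value of a variable after an extra ring of clock $w$ has been inserted at time $r$. A superscript $vw$ denotes the value after inserting, at time $r$, first a ring of $v$ and then a ring of $w$. Note that $F^w-F\in\{0,1\}$. Define
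\[
K_s(r)=\sum_w\mu_w\E\big[(F^w-F)\Psi^w\big],
\]
where all sums in this proof run over $V\cup\{o\}$. We claim that $K_s$ is nondecreasing.

For a fixed realization, $(F^w-F)\Psi^w$ is constant in $r$ between rings. When $r$ passes a ring of clock $v$, the inserted ring moves from just before it to just after it. By the Mecke formula,
\[
K_s(r_2)-K_s(r_1)=\int_{r_1}^{r_2}\sum_{v,w}\mu_v\mu_w\E\big[(F^{vw}-F^v)\Psi^{vw}-(F^{wv}-F^v)\Psi^{wv}\big]\,dr.
\]
The term $F^{vw}\Psi^{vw}-F^{wv}\Psi^{wv}$ is antisymmetric in $(v,w)$, so it cancels in the sum. After symmetrizing the remaining term, the integrand becomes
\begin{align}\label{eq: exchange}
\frac12\sum_{v,w}\mu_v\mu_w\E\big[(F^v-F^w)(\Psi^{wv}-\Psi^{vw})\big].
\end{align}

Each product in \eqref{eq: exchange} is nonnegative. To see this, let $v\neq w$, and let $x$ be the state at time $r$. If $v$ and $w$ are both enabled, then both orders lead to $x+e_v+e_w$, because a completion at one node never disables another node. If neither is enabled, both orders lead to $x$. In these cases the product is zero. By symmetry, the only case left is that $v$ is enabled and $w$ is not. Then $U_wx=x\leq U_vx$, so that $F^v\geq F^w$. Furthermore, the order $wv$ leads to $U_vx$, while the order $vw$ leads to $U_wU_vx\geq U_vx$. Thus the order $vw$ gives at least as many departures by time $0$, with the same number of arrivals. Hence $\Psi^{wv}\geq\Psi^{vw}$, and the claim follows.

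We now evaluate $K_s$ at both ends. Let $D_h(-u,0]$ be the number of departures in $(-u,0]$. Summing $\Psi$ over the rings that cause a departure, and using the Mecke formula again, we get
\[
\E\big[\Psi D_h(-u,0]\big]=\int_{-u}^0K_s(s-)\,ds\geq\int_{-u}^0K_s(-h+)\,ds.
\]
In the empty state only $o$ is enabled, so $K_s(-h+)=\lambda\E[(F^o-F)\Psi^o]$, with the extra arrival at time $-h$. By \eqref{eq: loynes}, almost surely this arrival changes neither $Q_h(s)$ nor $Q_h(0)$ once $h$ is large. In that case $F^o-F=1$ and $\Psi^o=f(Q(0))$. Since $D_h(-u,0]\leq A(-u,0]+Q(-u)$, dominated convergence gives $\E[f(Q(0))D(-u,0]]\geq\lambda u\E f(Q)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: bound}]
Let $f$ be bounded and nondecreasing. By \eqref{eq: flow} and Lemma \ref{lem: burke},
\[
\Cov(f(Q),Q)\leq\Cov\big(f(Q),A(-u,0]\big)+\Cov\big(f(Q),Q(-u)\big).
\]
The last term vanishes as $u\to\infty$, because $Q=Q_u(0)$ with probability tending to 1, and $Q_u(0)$ is independent of $Q(-u)$. With \eqref{eq: russo}, we obtain
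\begin{align}\label{eq: key}
\Cov_\lambda(f(Q),Q)\leq\lambda\frac{d}{d\lambda}\E_\lambda f(Q).
\end{align}
By truncation, this also holds for $f(k)=k$, so that
\begin{align}\label{eq: variance}
\Var_\lambda Q\leq\lambda m'(\lambda).
\end{align}

Taking for $f$ the indicator of $[k,\infty)$ gives $l\frac{d}{dl}\log\PP_l(Q\geq k)\geq k-m(l)$. Integrating from $l$ to a rate close to $\lambda^\star$ shows that $\E_ly^Q$ is locally bounded on the set $\{ly<\lambda^\star\}$. Since $\tau$ has all moments, truncation and H\"older's inequality extend \eqref{eq: russo} and \eqref{eq: key} on this set to $f(k)=y^k$. If $y\leq1$, then $f$ is nonincreasing and the inequality \eqref{eq: key} is reversed.

Now let $g(l)=\log\E_l(\lambda'/l)^Q$, so that $g(\lambda')=0$. With $y=\lambda'/l$, and with $\partial_l$ the derivative at fixed $y$,
\[
lg'(l)=\frac{l\,\partial_l\E_ly^Q-\E_l[Qy^Q]}{\E_ly^Q}.
\]
This is at least $-m(l)$ for $l\leq\lambda'$, and at most $-m(l)$ for $l\geq\lambda'$. In both cases, integration gives
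\begin{align}\label{eq: pgf}
\log\E_\lambda(\lambda'/\lambda)^Q\leq\int_\lambda^{\lambda'}\frac{m(l)}{l}\,dl.
\end{align}

Jobs leave in their order of arrival, and the delay of a job does not depend on later arrivals. By the distributional form of Little's law \cite{HN}, $Q$ is therefore mixed Poisson with parameter $\lambda T$:
\begin{align}\label{eq: little}
\E_\lambda y^Q=\E_\lambda e^{\lambda(y-1)T},\qquad m(\lambda)=\lambda d(\lambda),\qquad\Var_\lambda Q=\lambda d(\lambda)+\lambda^2\Var_\lambda T.
\end{align}
Thus \eqref{eq: pgf} is \eqref{eq: mgf}, and \eqref{eq: variance} is $\Var_\lambda T\leq d'(\lambda)$. Markov's inequality gives \eqref{eq: area}.
\end{proof}

\subsection{The Brownian case}
Write
\[
Q_{\kappa,\beta}=\sup_{t\geq0}\big(Z(t)+\kappa W_A(t)-\beta t\big).
\]
By Brownian scaling, $Q_{\kappa,\beta}\overset{d}{=}Q_{\kappa,1}/\beta$, and $\bar Q\overset{d}{=}(\sigma^2/\beta)Q_{\kappa,1}$ with $\kappa=\sigma_A/\sigma$. So it suffices to prove Theorems \ref{thm: gamma} and \ref{thm: sharp} for $Q_{\kappa,1}$. Recall that $\E Q_{1,1}=n$.

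\begin{proof}[Proof of Theorem \ref{thm: gamma}]
We first pass to the heavy-traffic limit in \eqref{eq: key}. Consider the exponential network on the same graph, with arcs from $o$ to all servers, $b_{vw}=0$, $\mu_w=1$, and $\lambda=1-\beta\epsilon$. Iterating \eqref{eq: update} shows that $L(-t,0)$ is the minimum, over the paths and times in \eqref{eq: Z}, of the total number of rings of the clocks $v_j$ in the intervals $(-t_j,-t_{j-1}]$. By Donsker's theorem and the continuous mapping theorem, as $\epsilon\downarrow0$, the process
\[
X_\epsilon(t)=\epsilon\big(A(-t/\epsilon^2,0]-L(-t/\epsilon^2,0)\big)
\]
converges in distribution on compact intervals to $Z(t)+W_A(t)-\beta t$. Moreover, $X_\epsilon(t)\leq-\beta t+2\sum_w\sup_{s\leq t}|M_w(s)|$, where the $M_w$ are the rescaled compensated clocks. Doob's exponential inequality gives $\PP(\sup_{t\geq j}X_\epsilon(t)>z)\leq Ce^{-c(j+z)}$ for $j,z\geq0$, uniformly for small $\epsilon$ and for $\beta$ in compact subsets of $(0,\infty)$. Hence $\epsilon Q\LimitD Q_{1,\beta}$, with uniformly bounded moments.

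Let $f$ be bounded and nondecreasing, with a bounded continuous derivative. Apply \eqref{eq: key} to $f(\epsilon\,\cdot)$, divide by $\lambda$, integrate over $\lambda$, and let $\epsilon\downarrow0$. For $\beta<1$, this gives
\[
\int_\beta^1\Cov\big(f(Q_{1,b}),Q_{1,b}\big)\,db\leq\E f(Q_{1,\beta})-\E f(Q_{1,1}).
\]
Use $Q_{1,b}\overset{d}{=}Q_{1,1}/b$, divide by $1-\beta$, and let $\beta\uparrow1$. We find
\begin{align}\label{eq: stein}
\E\big[(Q_{1,1}-n)f(Q_{1,1})\big]\leq\E\big[Q_{1,1}f'(Q_{1,1})\big].
\end{align}

For part 1, we may assume by monotone approximation that $\phi$ is convex and Lipschitz. Let $P_t$ be the Laguerre semigroup, with generator $xg''+(n-x)g'$. Explicitly, $P_t\phi(x)=\E\phi(q\Gamma_{n+\Pi})$, where $q=1-e^{-t}$ and $\Pi$ is Poisson with mean $x(1-q)/q$. The sequence $k\mapsto\E\phi(q\Gamma_{n+k})$ is convex and Lipschitz. So for $t>0$, the function $g=P_t\phi$ is convex, and $g'$ and $g''$ are bounded. By \eqref{eq: stein} with $f=g'$,
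\[
\frac{d}{dt}\E P_t\phi(Q_{1,1})=\E\big[Q_{1,1}g''(Q_{1,1})+(n-Q_{1,1})g'(Q_{1,1})\big]\geq0.
\]
Comparing $t\downarrow0$ with $t\to\infty$ gives $\E\phi(Q_{1,1})\leq\E\phi(\Gamma_n)$.

For part 2, let $\kappa\leq1$, let $t^*$ be the first time at which the supremum in $Q_{\kappa,1}$ is attained, and let $W'$ be an independent standard Brownian motion. Then $\kappa W_A+\sqrt{1-\kappa^2}W'$ is a standard Brownian motion, so $Q_{1,b}$ stochastically dominates
\[
Q_{\kappa,1}+\sqrt{1-\kappa^2}\,W'(t^*)-(b-1)t^*.
\]
Choose $b=1+\theta(1-\kappa^2)/2$. Given $Z$ and $W_A$, the exponential of $\theta$ times the last two terms has mean 1. By part 1,
\[
\E e^{\theta Q_{\kappa,1}}\leq\E e^{\theta Q_{1,b}}\leq(1-\theta/b)^{-n},
\]
which is \eqref{eq: brownian mgf}.
\end{proof}

\section{Useful lemmas}\label{sec: lemmas}
The sharper asymptotics require that the supremum defining the backlog is attained at an almost deterministic time. Lemmas \ref{lem: tau} and \ref{lem: local} establish this for the two models. Lemma \ref{lem: curve} then makes precise in what sense $Z(t)$ is close to $2\sqrt{nt}$.

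\begin{lemma}[Time of the maximum, exponential case]\label{lem: tau}
Let $0<\lambda<\lambda+\epsilon<\lambda^\star$ and $\nu=m'(\lambda)=\E_\lambda\tau$. Then
\[
\frac\epsilon2\E_\lambda|\tau-\nu|\leq m(\lambda+\epsilon)-m(\lambda)-\epsilon\nu+3\sqrt{(\lambda+\epsilon)m'(\lambda+\epsilon)}.
\]
\end{lemma}
\begin{proof}
Add an independent Poisson arrival process $A'$ with rate $\epsilon$. The new number of jobs satisfies $Q'\geq Q+A'(-\tau,0]$. Hence
\[
A'(-\tau,0]-A'(-\nu,0]\leq Q'-Q-A'(-\nu,0].
\]
The positive part of the left-hand side has mean $\epsilon\E(\tau-\nu)^+=\frac\epsilon2\E|\tau-\nu|$. The right-hand side has mean $m(\lambda+\epsilon)-m(\lambda)-\epsilon\nu\geq0$. By \eqref{eq: variance} and the convexity of $m$, each of its three terms has variance at most $(\lambda+\epsilon)m'(\lambda+\epsilon)$.
\end{proof}

\begin{lemma}[Time of the maximum, Brownian case]\label{lem: local}
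The supremum in $Q_{1,1}$ is almost surely attained at a unique time $\tau$, and $R=Q_{1,1}-n-W_A(n)$ satisfies
\[
\E R^2\leq\E|\tau-n|\leq25n^{2/3}.
\]
\end{lemma}
\begin{proof}
The function $\beta\mapsto Q_{1,\beta}$ is convex. Its one-sided derivatives at 1 are minus the largest and minus the smallest maximizer. Its mean $n/\beta$ is differentiable, so $\tau$ is unique and $\E\tau=n$. The Cameron--Martin formula gives $\Cov(Q_{1,1},W_A(n))=\E(\tau\wedge n)$, and Theorem \ref{thm: gamma} gives $\Var Q_{1,1}\leq n=\E\tau$. Therefore
\[
\E R^2\leq\E\tau+n-2\E(\tau\wedge n)=\E|\tau-n|=:q.
\]
By scaling, $R_\beta=Q_{1,\beta}-n/\beta-W_A(n/\beta^2)$ has the law of $R/\beta$. Since $Q_{1,1+\epsilon}\geq Q_{1,1}-\epsilon\tau$,
\[
\epsilon(n-\tau)\leq R_{1+\epsilon}-R+W_A\big(n/(1+\epsilon)^2\big)-W_A(n)+\frac{n\epsilon^2}{1+\epsilon}.
\]
Taking means of positive parts gives $\epsilon q/2\leq2\sqrt q+\sqrt{2\epsilon n}+n\epsilon^2$. With $\epsilon=n^{-1/3}$, we get $q\leq4n^{1/3}\sqrt q+5n^{2/3}$, and thus $\sqrt q\leq5n^{1/3}$.
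\end{proof}

Define
\[
Y(y)=e^{-y/2}Z(e^y)-2\sqrt n,\qquad\delta=n^{-1/3}.
\]
By Brownian scaling, $(Y(y),y\in\mathbb R)$ is a stationary process.

\begin{lemma}[The service curve]\label{lem: curve}
There are absolute constants $c,C,K>0$ such that, for every network and all $z\geq0$,
\begin{align}\label{eq: curve upper}
\PP\Big(\sup_{|y|\leq\delta}Y(y)>z\sqrt\delta\Big)\leq C\exp\Big(-cz\sqrt{z\wedge n^{2/3}}\Big),
\end{align}
and, if $n\geq K$,
\begin{align}\label{eq: curve lower}
\PP\Big(\sup_{|y|\leq K\delta}Y(y)\geq-K\sqrt\delta\Big)\geq0.95.
\end{align}
\end{lemma}
\begin{proof}
By stationarity, we may center both windows at $\log n$. Theorem \ref{thm: gamma} with $\sigma_A=0$ gives, for $0\leq\theta\leq1$,
\[
\log\E e^{\theta(Q_{0,1}-n)}\leq n\Big(\log\frac{2+\theta}{2-\theta}-\theta\Big)\leq\frac{n\theta^3}{9}.
\]
With $\theta=1\wedge(n^{-1/3}\sqrt z)$, we obtain $\PP(Q_{0,1}-n>zn^{1/3})\leq\exp(-\frac89z\sqrt{z\wedge n^{2/3}})$. For all $t$, we have $Z(t)-2\sqrt{nt}\leq Q_{0,1}-n+(\sqrt t-\sqrt n)^2$. So if $|\log(t/n)|\leq\delta$, then
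\[
Y(\log t)\leq2\sqrt\delta\,\big(n^{-1/3}(Q_{0,1}-n)^++1\big).
\]
This proves \eqref{eq: curve upper}.

With $\tau$ and $R$ as in Lemma \ref{lem: local},
\[
Z(\tau)=n+\tau+R+W_A(n)-W_A(\tau)\geq2\sqrt{n\tau}-|R|-|W_A(\tau)-W_A(n)|.
\]
By that lemma and the reflection principle, there are absolute constants $K_1,K_2$ such that, with probability at least $0.95$, we have both $|\tau-n|\leq K_1n^{2/3}$ and $|R|+|W_A(\tau)-W_A(n)|\leq K_2n^{1/3}$. On this event, $Y(\log\tau)\geq-K_2n^{1/3}/\sqrt\tau$. This proves \eqref{eq: curve lower}.
\end{proof}

\section{Proofs of the sharper asymptotics}\label{sec: sharper}
In both models, Section \ref{sec: bounds} limits what the servers can contribute to a large delay. We now show that the arrivals alone achieve the same order.

\subsection{The exponential case}
\begin{proof}[Proof of Theorem \ref{thm: moderate}]
We suppress the index $N$ and write $\nu=m'(\lambda)$. The convex functions $m/c_N$ converge on $I$ to $\bar m(l)=l\bar d(l)$, which is differentiable at $\lambda$. Hence $m'/c_N$ is bounded on compact subsets of $I$, and
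\begin{align}\label{eq: derivative}
m'(l_N)/c_N\LimitN\bar m'(\lambda)\qquad\text{whenever }l_N\to\lambda.
\end{align}
In particular, $d'(\lambda)\sim c_N\bar d'(\lambda)$. Divide the inequality of Lemma \ref{lem: tau} by $\epsilon c_N$, and let first $N\to\infty$ and then $\epsilon\downarrow0$. This gives $\E|\tau-\nu|=o(c_N)$.

We claim that for every sequence $\theta=\theta_N\to0$,
\begin{align}\label{eq: quadratic}
\log\E_\lambda e^{\theta(Q-m(\lambda))}=\tfrac12\theta^2\big(\lambda\nu+o(c_N)\big).
\end{align}
By \eqref{eq: pgf}, the left-hand side is at most $\int_\lambda^{\lambda e^\theta}(m(l)-m(\lambda))\,dl/l$. Together with \eqref{eq: derivative}, this proves the upper bound.

For the lower bound, let $\tilde\PP_l$ be the law under which the arrival rate is $l$ on $(-\nu,0]$ and $\lambda$ before. The relative entropy of $\tilde\PP_{\lambda e^\theta}$ with respect to $\PP_\lambda$ is $\lambda\nu(\theta e^\theta-e^\theta+1)$. As in \eqref{eq: russo}, $\frac{d}{dl}\tilde\E_lQ=\tilde\E_l(\tau\wedge\nu)$. Jensen's inequality therefore gives
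\[
\log\E_\lambda e^{\theta(Q-m(\lambda))}\geq\theta\int_\lambda^{\lambda e^\theta}\tilde\E_l(\tau\wedge\nu)\,dl-\lambda\nu(\theta e^\theta-e^\theta+1).
\]
Since $\tau$ is monotone in the arrivals, uniformly for $l$ between $\lambda$ and $\lambda e^\theta$,
\[
\tilde\E_l(\tau\wedge\nu)\geq\E_{l\wedge\lambda}(\tau\wedge\nu)\geq\E_\lambda(\tau\wedge\nu)-\big(m'(\lambda)-m'(l\wedge\lambda)\big)=\nu-o(c_N).
\]
For both signs of $\theta$, the lower bound is thus at least $\lambda\theta^2\nu-\frac12\lambda\theta^2\nu-o(\theta^2c_N)$. This proves \eqref{eq: quadratic}.

Now let $s=s_N\to0$ and $e^\theta=1+s/\lambda$. By \eqref{eq: little} and \eqref{eq: quadratic},
\[
\log\E_\lambda e^{s(T-d(\lambda))}=m(\lambda)\Big(\theta-\frac s\lambda\Big)+\tfrac12\theta^2\big(\lambda\nu+o(c_N)\big)=\tfrac12s^2d'(\lambda)(1+o(1)),
\]
because $d'(\lambda)=\nu/\lambda-m(\lambda)/\lambda^2$. For fixed $t\in\mathbb R$, the choice $s=t/\sqrt{d'(\lambda)}$ gives convergence of moment generating functions, and hence the normal limit. The choice $s=tx_N/\sqrt{d'(\lambda)}$ and the G\"artner--Ellis theorem \cite[Th.\ 2.3.6]{DZ} give the second statement.
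\end{proof}

\subsection{The Brownian case}
We use Ehrhard's inequality \cite{Ehrhard} in the following form, as in \cite{PV}. If $S$ is the supremum of countably many jointly Gaussian variables, not necessarily centered, then $r\mapsto\Phi^{-1}(\PP(S\leq r))$ is concave. We also use that $-(\log\bar\Phi)'(x)\leq1+x^+$. For $z\geq0$, this gives
\begin{align}\label{eq: hazard}
\bar\Phi(\xi-z)\leq\bar\Phi(\xi)e^{(1+\xi^+)z},\qquad\bar\Phi(\xi+z)\geq\bar\Phi(\xi)e^{-(1+\xi^+)z-z^2/2}.
\end{align}

\begin{proof}[Proof of Theorem \ref{thm: sharp}]
Take $\sigma=\beta=1$ and $\sigma_A=\kappa$, so that $2\sqrt u=2\sqrt n+\kappa\xi$. All constants below depend only on $\kappa$. Until the last step, we assume that
\begin{align}\label{eq: range}
n\geq n_0\qquad\text{and}\qquad-n^{1/6}\leq\xi\leq c_0\sqrt n,
\end{align}
where $n_0$ is large and $c_0\leq1$ is small. In particular, $\sqrt n\leq2\sqrt u\leq C\sqrt n$.

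\emph{Step 1: an exact formula.} Put $t=ue^y$. The process $O(y)=W_A(t)/\sqrt t$ is a stationary Ornstein--Uhlenbeck process with covariance $e^{-|y-y'|/2}$. Write $O(y)=e^{-|y|/2}X+O^\perp(y)$, where $X=O(0)$ is standard normal and independent of $O^\perp$. Since $Y$ is stationary, we may recenter it and write $Z(t)/\sqrt t=2\sqrt n+Y(y)$. Finally, $(u+t)/\sqrt t=2\sqrt u\cosh(y/2)$. Hence $Z(t)+\kappa W_A(t)-t>u$ holds if and only if
\[
e^{|y|/2}\big(Y(y)+\kappa O^\perp(y)-p(y)\big)>\kappa(\xi-X),
\]
where
\[
p(y)=2\sqrt u\,\big(\cosh(y/2)-1\big)+\kappa\xi\big(1-e^{-|y|/2}\big).
\]
Let $S$ be the supremum over $y$ of the left-hand side. It is independent of $X$, so
\begin{align}\label{eq: exact}
\PP(Q_{\kappa,1}>u)=\E\bar\Phi(\xi-S/\kappa).
\end{align}
The centered Gaussian process $O^\perp$ vanishes at $0$, and $\E(O^\perp(y)-O^\perp(y'))^2\leq|y-y'|$. By the Sudakov--Fernique and Borell inequalities \cite[Ch.\ 2]{AT}, for all $\ell,z>0$,
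\begin{align}\label{eq: borell}
\PP\Big(\sup_{|y|\leq\ell}|O^\perp(y)|>z\Big)\leq Ce^{-cz^2/\ell}.
\end{align}

\emph{Step 2: the upper tail of $S$.} We show that
\begin{align}\label{eq: S upper}
\PP(S>z\sqrt\delta)\leq Ce^{-cz^{3/2}}\qquad\text{for }0\leq z\leq n^{2/3},
\end{align}
with constants that do not depend on $c_0$. We may assume that $z\geq1\vee64\kappa^2$. By \eqref{eq: range},
\[
p(y)\geq\frac{\sqrt n\,y^2}{8}-\frac{\kappa n^{1/6}|y|}{2}\geq\frac{\sqrt n\,y^2}{16}-\kappa^2\sqrt\delta.
\]
Let $k\delta\leq|y|\leq(k+1)\delta$, with $k\geq0$ an integer. Then $\sqrt n\,y^2\geq k^2\sqrt\delta$. If $|y|\leq2$, we have $e^{-|y|/2}\geq1/e$. If $|y|>2$, we have $\sqrt n\,y^2\geq4\sqrt n\geq4z\sqrt\delta$. In both cases,
\[
z\sqrt\delta\,e^{-|y|/2}+p(y)\geq\sqrt\delta\,\Big(\frac{z+k^2}{32}-\kappa^2\Big)\geq\frac{(z+k^2)\sqrt\delta}{64}.
\]
So if $S>z\sqrt\delta$, then for some $k$, either $Y$ or $\kappa O^\perp$ exceeds $(z+k^2)\sqrt\delta/128$ on the set $\{k\delta\leq|y|\leq(k+1)\delta\}$. By \eqref{eq: curve upper}, stationarity, and \eqref{eq: borell}, the probability of this event for a given $k$ is at most
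\[
Ce^{-c(z+k^2)\sqrt z}+Ce^{-c(z+k^2)^2/(k+1)}\leq Ce^{-c(z+k^2)\sqrt z}.
\]
Summing over $k$ proves \eqref{eq: S upper}.

\emph{Step 3: the upper bound.} Let $\zeta=(S^+/\sqrt\delta)\wedge n^{2/3}$. By \eqref{eq: S upper}, $\E e^{c\zeta^{3/2}}\leq C$ for some $c>0$. It follows that $\log\E e^{s\zeta}\leq C(s+s^3)$ for all $s\geq0$. Indeed, for $s\leq1$ we use $e^{s\zeta}\leq1+s\zeta e^\zeta$, and for $s>1$ we use $s\zeta\leq c\zeta^{3/2}+Cs^3$. With $s=(1+\xi^+)n^{-1/6}/\kappa$, Equations \eqref{eq: hazard}, \eqref{eq: exact}, and \eqref{eq: S upper} give
\[
\PP(Q_{\kappa,1}>u)\leq\bar\Phi(\xi)e^{C(s+s^3)}+Ce^{-cn}.
\]
For $c_0$ small enough, the last term is at most $Cn^{-1/6}\bar\Phi(\xi)$. This proves the upper bound in \eqref{eq: sharp}.

\emph{Step 4: the lower bound.} Let $\rho=\sqrt\delta+\xi^+\delta$. For $|y|\leq K\delta$, we have $p(y)\leq C\rho$. By \eqref{eq: curve lower}, \eqref{eq: borell}, and \eqref{eq: S upper}, there is a constant $C_1$ with
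\[
\PP(S\leq-C_1\rho)\leq0.1\qquad\text{and}\qquad\PP(S\leq C_1\rho)\geq0.9.
\]
By \eqref{eq: Z} and continuity, $S$ is a supremum of countably many jointly Gaussian variables. Since $\Phi^{-1}(0.9)>1$, Ehrhard's inequality gives $\PP(S\leq-(1+z)C_1\rho)\leq\Phi(-z)$ for $z\geq0$. Hence $\E(S^-)^2\leq C\rho^2$. By \eqref{eq: exact}, \eqref{eq: hazard}, and Jensen's inequality,
\[
\log\frac{\PP(Q_{\kappa,1}>u)}{\bar\Phi(\xi)}\geq-C\big((1+\xi^+)\rho+\rho^2\big).
\]
We have $\rho\leq C(1+\xi^+)$ and $(\xi^+)^2n^{-1/3}\leq\xi^+n^{-1/6}+(\xi^+)^3n^{-1/2}$. This proves the lower bound in \eqref{eq: sharp}.

\emph{Step 5: outside the range \eqref{eq: range}.} Suppose that $n\geq n_0$ and $\xi<-n^{1/6}$. By monotonicity in $u$ and the case $\xi=-n^{1/6}$, both $\PP(Q_{\kappa,1}>u)$ and $\bar\Phi(\xi)$ lie between $e^{-Cn^{-1/6}}$ and 1, which gives \eqref{eq: sharp}.

Finally, suppose that $n<n_0$ or $\xi>c_0\sqrt n$. Then $u\leq C(1+(\xi^+)^2)$. Comparison with a single server gives $\PP(Q_{\kappa,1}>u)\geq e^{-2u/(1+\kappa^2)}$. So both $\PP(Q_{\kappa,1}>u)$ and $\bar\Phi(\xi)$ lie between $e^{-C(1+(\xi^+)^2)}$ and 1. In these cases, $1+(\xi^+)^2$ is at most a constant times the right-hand side of \eqref{eq: sharp}, and the proof is complete.
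\end{proof}

\end{document}
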